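\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}

\title{\bf Realizing pair correlations\\ by thinning a Poisson process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuna, Lebowitz and Speer proved that a density $\rho$ and a pair correlation
function $g$ on $\RR^d$ are those of some point process if $g$ satisfies a
stability condition with constant $b$ and $eb\rho\int|g-1|\le1$. Their proof
uses the Kirkwood--Salsburg equations to show that certain alternating series
are nonnegative. We give an elementary proof: we thin a Poisson process twice
and compute the resulting correlations in closed form. This requires only the
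weaker condition $2b\rho\int\max(1-g,0)\le1$. A second short construction,
based on random acyclic orientations, recovers the particular process of the
original proof, whose correlation functions of all orders are products of $g$.
\end{abstract}

\section{Introduction}\label{intro}

By a {\sl point process} in $\RR^d$ we mean a random set $\eta\subset\RR^d$
which meets every bounded set in finitely many points. Its {\sl correlation
functions} $\rho_n$ are defined, up to null sets, by requiring that
\begin{equation}\label{defrho}
 \EE\sum_{x_1,\ldots,x_n\in\eta}^{\ne}F(x_1,\ldots,x_n)
 =\int F(x_1,\ldots,x_n)\,\rho_n(x_1,\ldots,x_n)\,dx_1\cdots dx_n
\end{equation}
for every $F\ge0$, where the sum is over $n$-tuples of distinct points. All
functions are taken to be Borel measurable. Given $\rho\ge0$ and an even
function $g\ge0$, we call $(\rho,g)$ {\sl realizable} if some point process has
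$\rho_1(x)=\rho$ and $\rho_2(x,y)=\rho^2g(x-y)$.

Our subject is the main theorem of Kuna, Lebowitz and Speer
\cite[Theorem~3.1]{KLS}. It assumes that
\[
 C(g)\equiv\int_{\RR^d}|g(x)-1|\,dx
\]
is finite and that, for some $1\le b<\infty$ and all $n\ge1$,
\begin{equation}\label{stab}
 \prod_{i=1}^n g(x_0-x_i)\le b
 \quad\text{whenever}\quad \prod_{0\le i<j\le n}g(x_i-x_j)>0 .
\end{equation}
It asserts that $(\rho,g)$ is realizable whenever $eb\rho\,C(g)\le1$, and that
the functions
\begin{equation}\label{ansatz}
 \rho_n(x_1,\ldots,x_n)=\rho^n\prod_{1\le i<j\le n}g(x_i-x_j)
\end{equation}
are bounded by $M^n$ for a constant $M$.

The case $g\le1$ is due to Ambartzumian and Sukiasian \cite{AS}. They took
(\ref{ansatz}), the Kirkwood superposition formula, as an ansatz for all the
correlation functions. Inclusion--exclusion then expresses the would-be
probability densities as alternating series, which they showed to be
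nonnegative by a cluster expansion. In \cite{KLS} these series are viewed as
partition functions at negative activity, and zeros are excluded by solving
Kirkwood--Salsburg equations with boundary conditions in a Banach space.
Frommer \cite{Frommer} has since weakened (\ref{stab}) to ordinary stability of
the potential $-\log g$, by an approximation argument which starts from the
positivity proved in \cite{KLS}. For hard spheres, Hofer-Temmel \cite{HT}
obtained the positivity by an induction in the style of the Lov\'asz local
lemma. Explicit realizations have been found for special $g$, such as hard rods
\cite{CL} and the lattice examples of \cite[Appendix~A]{KLS}.

Here we build the process directly for every $g$ covered by the theorem, so
that there is no positivity to prove. We write
\[
 g=g_-\,g_+,\qquad g_-=\min(g,1),\qquad g_+=\max(g,1),
\]
and produce the two factors one after the other. The repulsive factor $g_-$
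comes from letting earlier points of a Poisson process delete later ones. The
attractive factor $g_+$ comes from deleting points in pairs.

Both devices have precedents. The first is Mat\'ern's second hard-core process
\cite{Matern}, studied as ``ghost'' random sequential addition by Torquato and
Stillinger \cite{TS}. Teichmann, Ballani and van den Boogaart \cite{TBB}
allowed a distance-dependent deletion probability and computed the resulting
pair correlation. The second is in essence the method of Park, Park and Shin
\cite{PPS} for generating positively correlated binary variables. What appears
to be new is that the deletion probability can be solved for exactly in terms
of $g_-$, and that (\ref{stab}) is just what is needed to apply the second
device inside a random configuration.

The paper is organized as follows. In section~\ref{reduce} we reduce the
problem to the case $g\le1$, and in section~\ref{low} we solve that case. These
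two sections contain the whole proof of the theorem of \cite{KLS}, with a
larger range of densities. The proof in \cite{KLS} shows also that all the
functions (\ref{ansatz}) can be realized at once; we recover this in
section~\ref{higher}. Section~\ref{conclude} contains some further remarks.

\section{Reduction to the repulsive case}\label{reduce}

If two points are liable to be deleted together, then their survivals are
positively correlated. The next lemma uses this to multiply the correlation
functions by factors $g_+$, at the cost of a factor $b$ in the density.

\begin{lemma}\label{pairs}
Let $g\ge0$ be even and satisfy (\ref{stab}), and let $2\le k\le\infty$.
Suppose that a translation invariant point process $\eta$ has correlation
functions $(b\rho)^n\prod_{i<j}g_-(x_i-x_j)$ for $n\le k$. Then there is a
translation invariant point process $\eta'\subset\eta$ with correlation
functions (\ref{ansatz}) for $n\le k$.
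\end{lemma}

\begin{proof}
The second correlation function of $\eta$ vanishes where $g(x-y)=0$. Hence,
almost surely, $g(x-y)>0$ for all distinct $x,y\in\eta$. Condition on such an
$\eta$ and put
\[
 w(x)=\prod_{y\in\eta\setminus\{x\}}g_+(x-y),\qquad x\in\eta .
\]
Applying (\ref{stab}) to $x$ and to finite sets of points $y\in\eta\setminus\{x\}$
with $g(x-y)>1$, we find that $1\le w(x)\le b$.

Mark each pair $\{x,y\}\subset\eta$ with probability $1-1/g_+(x-y)$ and each
point $x\in\eta$ with probability $1-w(x)/b$, all independently. Delete the
marked points and both members of every marked pair, and call the remainder
$\eta'$. For a finite set $S\subset\eta$,
\begin{equation}\label{keep}
 \PP(S\subset\eta'\mid\eta)
 =\prod_{x\in S}\frac{w(x)}{b}
  \prod_{\{x,y\}\cap S\ne\emptyset}\frac1{g_+(x-y)}
 =b^{-|S|}\prod_{\{x,y\}\subset S}g_+(x-y),
\end{equation}
because a pair contributes to $\prod_{x\in S}w(x)$ once for each of its members
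in $S$. The right side of (\ref{keep}) does not depend on $\eta\setminus S$. By
(\ref{defrho}), passing from $\eta$ to $\eta'$ therefore multiplies the $n$th
correlation function by $b^{-n}\prod_{i<j}g_+(x_i-x_j)$. The marking rule is
translation invariant, and so is $\eta'$.
\end{proof}

\section{Realizability at low density}\label{low}

We need two standard facts about a Poisson process $\Pi$ with a diffuse
$\sigma$-finite intensity measure $\sigma$ \cite[Chapters~3 and~4]{LP}. The
first is the Mecke formula: for $F\ge0$,
\begin{multline}\label{mecke}
 \EE\sum_{u_1,\ldots,u_n\in\Pi}^{\ne}
   F\bigl(u_1,\ldots,u_n;\Pi\setminus\{u_1,\ldots,u_n\}\bigr)\\
 =\int\EE F(u_1,\ldots,u_n;\Pi)\,\sigma(du_1)\cdots\sigma(du_n).
\end{multline}
The second is that, for $0\le f\le1$,
\begin{equation}\label{gen}
 \EE\prod_{u\in\Pi}\bigl(1-f(u)\bigr)=\exp\Bigl(-\int f\,d\sigma\Bigr).
\end{equation}

Suppose that $g\le1$ and that points arrive at random times, each deleting a
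later point at displacement $x$ with probability $q(x)$. The choice $q=1-g$
gives too large a pair correlation, since two nearby points are threatened by
the same earlier points and so tend to survive together. We compensate by
increasing $q$. The increase required is given by a quadratic equation, which
can be solved by iteration. This yields our main result.

\begin{theorem}\label{main}
Let $g\ge0$ be an even function on $\RR^d$ which satisfies (\ref{stab}) and has
$C(g_-)<\infty$. Then the functions (\ref{ansatz}) are bounded by
$(\rho b^{1/2})^n$, and $(\rho,g)$ is realized by a translation invariant point
process for every $\rho\ge0$ with
\begin{equation}\label{cond}
 2b\rho\,C(g_-)\le1 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
(a) Since $2C(g_-)\le e\,C(g)$, this contains Theorem~3.1 of \cite{KLS},
including the endpoint of its range of densities.

\noindent
(b) For $g\le1$ we may take $b=1$, and the constant $1/e$ of \cite{AS} is
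replaced by $1/2$. For example, the function which is $0$ for $|x|\le1$ and $1$
for $|x|>1$ is realizable in every dimension up to packing fraction
$\frac12\,2^{-d}$. The bound for general $d$ in \cite[Appendix~A]{KLS} is
$e^{-1}2^{-d}$; better bounds for $d=1,2$ are recorded there.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
If the product in (\ref{ansatz}) is not zero, apply (\ref{stab}) with each
$x_i$ in turn in the role of $x_0$ and multiply. This gives
$\prod_{i<j}g(x_i-x_j)^2\le b^n$, which is the first assertion. For the second,
Lemma~\ref{pairs} with $k=2$ shows that it suffices to realize $(b\rho,g_-)$.
We may thus assume that $0\le g\le1$ and $\rho\,C(g)\le1/2$.

\medskip\noindent{\sl Step 1: the deletion probability.}
We claim that there is an even function $q$ with
\begin{equation}\label{q}
 0\le q\le1,\qquad \rho\int q\le1,\qquad
 1-q=g\,\bigl(1-\tfrac12\rho\,q*q\bigr),
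\end{equation}
where $*$ denotes convolution. Define even functions by $q_0=0$ and
\[
 q_{m+1}=1-g+\tfrac12\,g\cdot\rho\,(q_m*q_m).
\]
If $0\le q_m\le1$ and $\rho\int q_m\le1$, then $0\le\rho\,q_m*q_m\le1$
everywhere. Hence $0\le q_{m+1}\le1$, and
\[
 \rho\int q_{m+1}\le\rho\,C(g)+\tfrac12\Bigl(\rho\int q_m\Bigr)^2\le1 .
\]
These bounds therefore hold for all $m$. The recursion preserves order and
$q_1\ge q_0$, so $q_m$ increases to a limit $q$, which satisfies (\ref{q}) by
monotone convergence. We write $c=\rho\int q\le1$ and $h=\rho\,q*q\le1$.

\medskip\noindent{\sl Step 2: the process.}
Let $\Pi$ be a Poisson process on $\RR^d\times(0,\infty)$ with intensity
$\rho\,dx\,dt$. Almost surely its points have distinct positions $x$ and
distinct times $t$. Given $\Pi$, make the following choices independently.
\begin{itemize}
\item[(i)] For any two points $(x,s)$ and $(y,t)$ with $s<t$, the first deletes
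the second with probability $q(x-y)$, whether or not it is itself deleted.
\item[(ii)] Each point $(x,s)$ deletes itself with probability $1-e^{-(1-c)s}$.
\end{itemize}
Let $\eta$ be the set of positions of the surviving points. Its law is
translation invariant.

\medskip\noindent{\sl Step 3: the correlations.}
By (\ref{mecke}) we must add one or two points to $\Pi$ and integrate the
probability that they survive. By (\ref{gen}), an added point $(x,s)$ survives
with probability
\[
 e^{-(1-c)s}\;\EE\prod_{(z,u)\in\Pi,\;u<s}\bigl(1-q(x-z)\bigr)
 =e^{-(1-c)s}e^{-cs}=e^{-s}.
\]
Thus $\rho_1=\rho\int_0^\infty e^{-s}ds=\rho$. In particular $\eta$ is almost
surely locally finite.

Now add $(x,s)$ and $(y,t)$ with $s<t$, and abbreviate $q(x-y)$ and $h(x-y)$ to
$q$ and $h$. A point $(z,u)\in\Pi$ with $u<s$ deletes at least one of the two
with probability
\[
 q(x-z)+q(y-z)-q(x-z)q(y-z),
\]
whose integral against $\rho\,dz$ is $2c-h$. A point with $s<u<t$ can delete
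only $(y,t)$, and the corresponding integral is $c$. By (\ref{gen}), both added
points survive with probability
\[
 (1-q)\;e^{-(1-c)(s+t)}\;e^{-(2c-h)s-c(t-s)}=(1-q)\,e^{-s-t+hs}.
\]
The case $t<s$ is symmetric. Using (\ref{q}) in the last step, we conclude that
\[
 \rho_2(x,y)=2\rho^2(1-q)\int_0^\infty\!\!\int_s^\infty e^{-s-t+hs}\,dt\,ds
 =\rho^2\,\frac{1-q}{1-h/2}=\rho^2g(x-y).\qedhere
\]
\end{proof}

\section{Higher correlation functions}\label{higher}

The process just constructed need not have the higher correlations
(\ref{ansatz}). We now show that these too can be realized directly, throughout
the range of densities treated in \cite{KLS}. Theorem~\ref{main} is not used.

The construction is a continuum version, with random edges, of taking the first
layer of a random heap of pieces \cite{CF,Viennot}. For the law of this layer in
the discrete setting see Abbes and Mairesse \cite{AM}. The comparison with a
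branching process in Step~1 below is of the kind used by Moser and Tardos
\cite{MT}.

\begin{theorem}\label{kirkwood}
Let $g$ be as in Theorem~\ref{main} and let $eb\rho\,C(g_-)\le1$. Then the
functions (\ref{ansatz}), $n=1,2,\ldots$, are the correlation functions of a
translation invariant point process.
\end{theorem}

\begin{proof}
By Lemma~\ref{pairs} with $k=\infty$ we may assume that $g\le1$ and
$\rho\,C(g)\le1/e$. Let $\Pi$ be a Poisson process of density $\rho$ in a cube
$\Lambda$. Form a graph $G$ on $\Pi$ by joining each pair $\{x,y\}$
independently with probability $1-g(x-y)$. Let $a(G)\ge1$ be the number of
orientations of $G$ with no directed cycle, and put $Z=\EE\,a(G)$. A
{\sl source} of an orientation is a vertex with no incoming edge.

\medskip\noindent{\sl Step 1: $Z$ is finite.}
Given an acyclic orientation, let $S_1$ be its set of sources, $S_2$ the set of
sources once $S_1$ is removed, and so on, until the nonempty layers
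$S_1,\ldots,S_m$ exhaust $\Pi$. Every edge points from an earlier layer to a
later one, so the layers determine the orientation. Moreover, for $j\ge2$ each
point of $S_j$ has a neighbor in $S_{j-1}$. Given $\Pi$, a fixed ordered
partition has this last property with probability at most
\[
 \prod_{j=2}^m\;\prod_{y\in S_j}\;\sum_{x\in S_{j-1}}\bigl(1-g(x-y)\bigr).
\]
Put $n_j=|S_j|$ and integrate each point against $\rho\,dy$, beginning with the
last layer. A point of $S_j$, $j\ge2$, contributes at most $n_{j-1}/e$, and a
point of $S_1$ contributes $\rho|\Lambda|$. Since $n$ labeled points have
$n!/\prod n_j!$ ordered partitions with these sizes,
\begin{equation}\label{Z}
 e^{\rho|\Lambda|}Z\le1+\sum_{n_1\ge1}\frac{(\rho|\Lambda|)^{n_1}}{n_1!}
 \sum_{m\ge1}\;\sum_{n_2,\ldots,n_m\ge1}\;
 \prod_{j=2}^m\frac{(n_{j-1}/e)^{n_j}}{n_j!}.
\end{equation}
With $n_{m+1}=0$, the last product equals
$e^{n_1}\prod_{j=2}^{m+1}e^{-n_{j-1}}n_{j-1}^{n_j}/n_j!$. This is $e^{n_1}$ times
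the probability that a branching process with Poisson offspring of mean one,
started from $n_1$ individuals, continues with generation sizes
$n_2,\ldots,n_m,0$. These events are disjoint, so the right side of (\ref{Z})
is at most $\exp(e\rho|\Lambda|)$.

\medskip\noindent{\sl Step 2: the process in $\Lambda$.}
Reweight the law of $G$ by $a(G)/Z$, choose an acyclic orientation uniformly at
random, and let $\eta_\Lambda$ be its set of sources.

Consider the acyclic orientations in which all points of a given set
$S\subset\Pi$ are sources. There are none if two points of $S$ are adjacent.
Otherwise there are exactly $a(G-S)$, since the edges meeting $S$ must point
away from $S$ and then lie on no directed cycle. Under the original law, given
$\Pi$, the edges within $S$ are independent of $G-S$, and all are absent with
probability $\prod_{\{x,y\}\subset S}g(x-y)$. By (\ref{mecke}), the $n$th
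correlation function of $\eta_\Lambda$ on $\Lambda^n$ is therefore
\[
 Z^{-1}\,\rho^n\prod_{i<j}g(x_i-x_j)\;\EE\,a(G)=\rho^n\prod_{i<j}g(x_i-x_j).
\]

\medskip\noindent{\sl Step 3: infinite volume.}
The law of a point process $\eta$ is determined by the numbers
$\EE\prod_{x\in\eta}(1-f(x))$, with $0\le f\le1$ of bounded support
\cite[Chapter~2]{LP}. If $\rho_n\le\rho^n$ for all $n$, we may expand the
product and take expectations term by term, so the $\rho_n$ determine the law.
Hence $\eta_{\Lambda'}\cap\Lambda$ has the law of $\eta_\Lambda$ whenever
$\Lambda\subset\Lambda'$. Kolmogorov's extension theorem now gives a process on
$\RR^d$ with correlation functions (\ref{ansatz}). Its translates have the same
correlation functions, and hence the same law.
\end{proof}

\section{Concluding remarks}\label{conclude}

We end with two variants of the argument and two questions.

\medskip
1) The proof of Theorem~\ref{main} applies on $\ZZ^d$, with $g(0)=0$ and sums in
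place of integrals. By (\ref{q}) we then have $q(0)=1$, so that at most one
point survives at each site. This gives Theorem~3.2 of \cite{KLS} under the
weaker condition (\ref{cond}).

\medskip
2) Let $X$ be countable, let $G_2\ge1$ be a symmetric function on pairs of
distinct sites, and let $\rho>0$ satisfy $\rho\prod_{y\ne x}G_2(x,y)\le1$ for
all $x$. Apply the marking in Lemma~\ref{pairs} to $\eta=X$, with $G_2$ and
$1/\rho$ in place of $g_+$ and $b$. By (\ref{keep}) the result has correlation
functions $\rho^n\prod_{i<j}G_2(x_i,x_j)$ at distinct sites. This is
Theorem~5.1 of \cite{KLS}, proved there by the Lee--Yang method.

\medskip
3) What is the largest $\kappa$ such that $(\rho,g)$ is realizable whenever
$0\le g\le1$ and $\rho\,C(g)\le\kappa$? Theorem~\ref{main} gives
$\kappa\ge1/2$, and nonnegativity of the variance of the number of points in a
large box gives $\kappa\le1$.

\medskip
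4) Lemma~\ref{pairs} uses (\ref{stab}) at every point of the configuration, so
our argument does not give Frommer's extension \cite{Frommer} to potentials
which are merely stable. Is there an equally direct construction in that case?

\end{document}
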